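\documentclass[12pt]{amsart}

\usepackage{amssymb,amsthm,amsmath}
\usepackage{enumerate}
\usepackage[a4paper,margin=2.3cm]{geometry}
\usepackage[colorlinks,citecolor=black,linkcolor=black]{hyperref}

\let\Im\undefined
\DeclareMathOperator{\Im}{Im}
\newcommand{\IC}{\mathbb{C}}
\newcommand{\IR}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\alg}[1]{\mathcal{#1}}
\newcommand{\teta}{\widetilde{\eta}}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\abs}[1]{\lvert#1\rvert}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title{A Projection Proof of Subordination for $X+f(X)Yf^*(X)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Lehner and Szpojankowski showed that for free $X$ and $Y$, conditioning the
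resolvent of $X+f(X)Yf^*(X)$ on $X$ replaces $Y$ by a scalar function
$\delta(z)$, which they characterized by two functional equations.
We give a short proof of the complete theorem from the definition of freeness.
The function $\delta$ is written down as a quotient of two traces, and a
single orthogonal projection is applied to the resolvent equation.
This yields the subordination formula, the sign of $\Im\delta$ and both
functional equations at every point of the upper half-plane, without
cumulants, series expansions or earlier subordination theorems.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The distribution of a self-adjoint element $X$ of a tracial von Neumann
algebra $(\alg{A},\varphi)$ is encoded in its Cauchy transform
$G_X(z)=\varphi((z-X)^{-1})$, which maps the upper half-plane $\IC^+$ into the
lower half-plane $\IC^-$. If $X$ and $Y$ are free, then
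$G_{X+Y}=G_X\circ\omega_1$ for an analytic self-map $\omega_1$ of $\IC^+$.
Voiculescu \cite{Voi93} proved this under a genericity assumption. Biane
\cite{Biane} removed the assumption and lifted the relation to conditional
expectations:
\begin{equation}\label{eq:biane}
  \E\bigl[(z-X-Y)^{-1}\bigm|X\bigr]=(\omega_1(z)-X)^{-1}.
\end{equation}
Lehner and Szpojankowski \cite{LS} found the following extension.

\begin{theorem}\label{thm:intro}
Let $X$ and $Y$ be bounded and self-adjoint, with $X$ in a von Neumann
subalgebra $\alg{B}$ that is free from $Y$, and let $f$ be a bounded Borel
function with $f(X)\neq0$. There is exactly one function $\delta$ on $\IC^+$
such that
\[
  \E\bigl[(z-X-f(X)Yf^*(X))^{-1}\bigm|\alg{B}\bigr]
  =\bigl(z-X-\delta(z)f(X)f^*(X)\bigr)^{-1}.
\]
\end{theorem}

The full statement \cite[Theorem~4.1]{LS} also describes the analytic behaviour
of $\delta$ and gives two equations, each of which determines it. It appears
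below as Theorem~\ref{thm:main}, and the purpose of this note is to give a
simpler proof of all of it. Write $F=f(X)$ and $R=(z-X-FYF^*)^{-1}$. The
argument has three steps.
\begin{enumerate}[(i)]
\item We \emph{define} $g=\varphi(F^*RF)$ and $\delta=\varphi(YF^*RF)/g$.
\item Let $P$ be the orthogonal projection of $L^2(\alg{A},\varphi)$ onto the
closed span of the alternating centered words that end in a function of $Y$.
It commutes with $\alg{B}$, and its commutator with $Y$ has rank at most two.
Applying it to the equation $(z-X-FYF^*)RF=F$ gives
\begin{equation}\label{eq:introkey}
  P(RF)=g\,RF(Y-\delta).
\end{equation}
\item The subordination formula follows because $P(RF)$ is orthogonal to
$\alg{B}$. The fixed point equation for $\delta$ follows because $RF-P(RF)$ is
orthogonal to the centered functions of $Y$. The length of $P(RF)$ gives the
sign of $\Im\delta$.
\end{enumerate}
The point $z\in\IC^+$ is arbitrary throughout, so nothing has to be continued
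analytically. The identity theorem and Rouch\'e's theorem enter only in the
proof of uniqueness. We never use that $F$ commutes with $X$, so the theorem is
obtained for every nonzero $F\in\alg{B}$.

Let us compare this with the other routes known to us. The proof in \cite{LS}
expands conditional expectations of monomials in Boolean cumulants by means of
noncrossing partitions and sums the expansion for large $z$. The result is
extended to $\IC^+$ using Kaplansky's theorem and numerical ranges. The
equations for $\delta$ and their uniqueness are then derived from
multiplicative subordination, the multiplicativity of the $\Sigma$-transform
and an injectivity estimate from \cite{Haagerup}. The later calculus of the
same authors \cite{LS2} covers arbitrary polynomials, by linearization and
Boolean cumulants, for $z$ near infinity. When $F$ is invertible, the formula
in Theorem~\ref{thm:intro} can also be reduced to
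\cite[Proposition~3.3]{Voi02}. The work is then done by Voiculescu's theorem
\cite{Voi00}, whose proof uses the coalgebra of the free difference quotient,
conjugate variables and a semicircular regularization. Finally, Belinschi and
Bercovici \cite{BB} deduce an operator-valued form of \eqref{eq:biane} from the
additivity of the matrix-valued $R$-transform and the fixed point theory of
\cite{BMS}. None of these results is used here.

The ingredients of our proof do have a history. The invariance properties
behind Lemma~\ref{lem:P} are familiar from the construction of free products
\cite{VDN}. The range of $P$, together with the constants, is the $s$-free
product space on which Lenczewski \cite{Len} realized subordination functions
by operators; see also \cite{Nica,Liu}. For free groups, such a projection and
its finite rank commutators occur in the Fredholm module of a tree
\cite[Section~IV.5]{Connes}. The commutator with $P$ implements Voiculescu's
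liberation derivation \cite{Voi99}, which Curran \cite{Curran} applied to
subordination by the coalgebra method. For $F=1$, the idea of defining the
subordination function as a quotient of traces is due to Pastur and Vasilchuk
\cite{PV} in the setting of random matrices; see also \cite{Kargin}. One may
view \eqref{eq:introkey} as an exact Hilbert space counterpart of their
integration by parts formula. It is reported in \cite{LS} that Vasilchuk also
derived the distribution of $X+f(X)Yf^*(X)$ from random matrices; we have not
seen that work. Our contribution is the identity \eqref{eq:introkey}, which we
have not met elsewhere, and the derivation of the theorem from it.

Section~\ref{sec:prelim} fixes notation. Section~\ref{sec:projection}
establishes \eqref{eq:introkey}, and Section~\ref{sec:subordination} deduces
the theorem. Section~\ref{sec:consequences}, which is not needed for the proof,
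recovers the formula for the distribution and the Boolean cumulant expansion
of $\delta$.

\section{Preliminaries}\label{sec:prelim}

\subsection{Free independence}
Throughout, $\alg{A}$ is a von Neumann algebra with a faithful normal tracial
state $\varphi$, and subalgebras contain the unit. An element $a$ is
\emph{centered} if $\varphi(a)=0$. Given two subalgebras $\alg{B}$ and
$\alg{C}$, a \emph{reduced word} is a product $a_1\cdots a_n$, $n\ge1$, of
centered elements taken alternately from the two algebras. The algebras are
\emph{free} if every reduced word is centered. A self-adjoint element is free
from $\alg{B}$ if the von Neumann algebra it generates is.

\subsection{Generating functions}
For $a\in\alg{A}$ and $s\in\IC$ such that $1-sa$ is invertible, put
\begin{equation}\label{eq:transforms}
  \psi_a(s)=\varphi\bigl((1-sa)^{-1}\bigr)-1,
  \qquad
  \teta_a(s)=\frac{\varphi\bigl((1-sa)^{-1}a\bigr)}
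                  {\varphi\bigl((1-sa)^{-1}\bigr)},
\end{equation}
the latter provided that the denominator is not zero. Thus
$s\teta_a=\psi_a/(1+\psi_a)$. Near $s=0$ these are the moment generating
function and the shifted Boolean cumulant generating function of \cite{LS}.
We only use the formulas \eqref{eq:transforms}.

\subsection{Conditional expectations}
Let $L^2$ be the completion of $\alg{A}$ for the inner product
$\langle a,b\rangle=\varphi(b^*a)$, with norm $\norm{\cdot}_2$. The algebra
$\alg{A}$ acts on $L^2$ by \emph{left} multiplication. If a closed subspace is
invariant under a $*$-subalgebra, then the orthogonal projection onto it
commutes with that subalgebra. For a von Neumann subalgebra $\alg{B}$, the
conditional expectation $\E[a|\alg{B}]$ is the unique $b\in\alg{B}$ with
$a-b\perp\alg{B}$. It preserves $\varphi$ and is a $\alg{B}$-bimodule map.

\section{A projection and the subordination functions}\label{sec:projection}

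Fix free von Neumann subalgebras $\alg{B},\alg{C}\subseteq\alg{A}$. Let
$K\subseteq L^2$ be the closed linear span of the reduced words $a_1\cdots a_n$
whose last letter $a_n$ is taken from $\alg{C}$, and let $P$ be the orthogonal
projection onto $K$.

\subsection{A commutation relation}
The following lemma contains all that we need about freeness.

\begin{lemma}\label{lem:P}
The projection $P$ commutes with the action of $\alg{B}$, and
$K\perp\alg{B}$. For $c\in\alg{C}$ and $a\in\alg{A}$,
\begin{equation}\label{eq:commutator}
  P(ca)=c\,P(a)+\varphi(a)\,c-\varphi(ca)\,1 .
\end{equation}
In particular $P(c)=c-\varphi(c)$.
\end{lemma}

\begin{proof}
Let $w=a_1\cdots a_n$ be one of the words spanning $K$, and let $x$ be a
centered element of $\alg{B}$ or of $\alg{C}$. If $x$ and $a_1$ are taken from
different algebras, then $xw\in K$. Otherwise
\[
  xw=\bigl(xa_1-\varphi(xa_1)\bigr)a_2\cdots a_n+\varphi(xa_1)\,a_2\cdots a_n .
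\]
The first term lies in $K$. So does the second unless $n=1$, in which case it
is a scalar and $x$ was taken from $\alg{C}$. Moreover
$\alg{C}\subseteq K+\IC1$. Hence $K$ is invariant under $\alg{B}$, and
$K+\IC1$ is invariant under $\alg{C}$.

By freeness, $K\perp1$. The first invariance shows that $P$ commutes with
$\alg{B}$, so $P(b)=bP(1)=0$ for $b\in\alg{B}$. The second shows that the
projection $a\mapsto P(a)+\varphi(a)1$ onto $K+\IC1$ commutes with $\alg{C}$,
which is \eqref{eq:commutator}.
\end{proof}

\subsection{An orthogonal decomposition of the resolvent}\label{ssec:key}
Let $X=X^*\in\alg{B}$, $Y=Y^*\in\alg{C}$ and $0\ne F\in\alg{B}$. For
$z\in\IC^+$ write
\[
  H=X+FYF^*,\qquad R=(z-H)^{-1},\qquad S=F^*RF,\qquad g=\varphi(S).
\]
Since $\Im R=-(\Im z)R^*R$ and $RF\neq0$, we have
\begin{equation}\label{eq:Img}
  \Im g=-(\Im z)\,\norm{RF}_2^2<0 .
\end{equation}
We may therefore define two analytic functions of $z\in\IC^+$ by
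\begin{equation}\label{eq:delta}
  \delta=\frac{\varphi(YS)}{g},\qquad \omega=\delta+\frac1g .
\end{equation}

\begin{lemma}\label{lem:key}
For every $z\in\IC^+$,
\begin{equation}\label{eq:key}
  P(RF)=g\,RF(Y-\delta),\qquad RF-P(RF)=g\,RF(\omega-Y).
\end{equation}
Moreover $\Im\delta\le0<\Im\omega$.
\end{lemma}

\begin{proof}
Put $\xi=P(RF)$. By Lemma~\ref{lem:P} we have $P(F)=0$, $P(S)=F^*\xi$ and
$P(YS)=YF^*\xi+g(Y-\delta)$. Applying $P$ to the equation $(z-X)RF-FYS=F$
therefore gives
\begin{equation}\label{eq:projected}
  (z-H)\xi=g\,F(Y-\delta).
\end{equation}
Multiplication by $R$ yields the first formula in \eqref{eq:key}. The second
follows because $g(\omega-\delta)=1$.

Now take the inner product of \eqref{eq:projected} with $\xi=P(RF)$. As $P$
maps $F(Y-\delta)$ to $F(Y-\varphi(Y))$, we get
\[
  \langle(z-H)\xi,\xi\rangle
  =g\,\langle F(Y-\varphi(Y)),RF\rangle
  =g\,\overline{\varphi\bigl((Y-\varphi(Y))S\bigr)}
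  =\abs{g}^2\bigl(\overline{\delta}-\varphi(Y)\bigr).
\]
Taking imaginary parts, and then using \eqref{eq:Img}, we find
\[
  \abs{g}^2\,\Im\delta=-(\Im z)\,\norm{\xi}_2^2,
  \qquad
  \abs{g}^2\,\Im\omega=(\Im z)\bigl(\norm{RF}_2^2-\norm{\xi}_2^2\bigr).
\]
The last difference is positive because $RF\notin K$: indeed $F\perp K$, while
$\langle RF,F\rangle=g\ne0$.
\end{proof}

\section{Subordination for \texorpdfstring{$X+f(X)Yf^*(X)$}{X+f(X)Yf*(X)}}
\label{sec:subordination}

\begin{theorem}\label{thm:main}
Let $\alg{B}\subseteq\alg{A}$ be a von Neumann subalgebra, let
$X=X^*\in\alg{B}$ and $0\ne F\in\alg{B}$, and let $Y=Y^*\in\alg{A}$ be free
from $\alg{B}$. Put $T=T(z)=F^*(z-X)^{-1}F$. The function $\delta$ defined in
\eqref{eq:delta} has the following properties.
\begin{enumerate}[(i)]
\item For all $z\in\IC^+$,
\[
  \E\bigl[(z-X-FYF^*)^{-1}\bigm|\alg{B}\bigr]=(z-X-\delta(z)FF^*)^{-1}.
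\]
\item It is an analytic map $\IC^+\to\IC^-\cup\IR$, and $\delta(z)/z\to0$ as
$z\to\infty$ nontangentially.
\item For all $z\in\IC^+$, $\ \psi_{TY}(1)=\psi_T(\delta(z))$.
\item For all $z\in\IC^+$, $\ \teta_Y\bigl(\teta_T(\delta(z))\bigr)=\delta(z)$.
\item It is the only function satisfying \textup{(i)}, the only one satisfying
\textup{(ii)} and \textup{(iii)}, and the only one satisfying \textup{(ii)} and
\textup{(iv)}. In particular, \textup{(iii)} and \textup{(iv)} are equivalent
for functions satisfying \textup{(ii)}.
\end{enumerate}
All inverses and transforms in \textup{(i)}, \textup{(iii)} and \textup{(iv)}
are well defined.
\end{theorem}

\begin{remark}
For $F=f(X)$ we have $T=f(X)(z-X)^{-1}f(X)^*$, and we obtain
\cite[Theorem~4.1]{LS} together with Theorem~\ref{thm:intro}. The standing
assumption in \cite{LS} that $f$ does not vanish identically has to be read as
$f(X)\ne0$. Indeed, if $F=0$, then the constant $\delta=\varphi(Y)$ satisfies
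(i)--(iv) and is the only solution of (iv), but every function satisfies (i)
and (iii).
\end{remark}

Let $\alg{C}$ be the von Neumann algebra generated by $Y$, and keep the
notation of Section~\ref{ssec:key}. The theorem is the conjunction of the next
three propositions.

\begin{proposition}\label{prop:condexp}
Assertions \textup{(i)} and \textup{(ii)} hold. In addition,
\begin{equation}\label{eq:condC}
  \E[S|\alg{C}]=(\omega-Y)^{-1}.
\end{equation}
\end{proposition}

\begin{proof}
We know that $\delta$ is analytic with $\Im\delta\le0$. As $\abs{z}\to\infty$
we have $zS\to F^*F$ in norm, so $\delta(z)$ has the finite limit
$\varphi(YF^*F)/\varphi(F^*F)$. This proves (ii).

The element $z-X-\delta FF^*$ is invertible, since its imaginary part is at
least $\Im z$. It satisfies
\[
  R\,(z-X-\delta FF^*)=1+RF(Y-\delta)F^* .
\]
By \eqref{eq:key}, $RF(Y-\delta)$ lies in $K$ and so is orthogonal to
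$\alg{B}$. Hence $\E[R|\alg{B}]\,(z-X-\delta FF^*)=1$, which is (i).

By \eqref{eq:key} again, $RF(\omega-Y)$ lies in $K^\perp$, and so does
$S(\omega-Y)$, because $P$ commutes with $F^*$. Thus $S(\omega-Y)$ is
orthogonal to the centered elements of $\alg{C}$. Its trace is
$g(\omega-\delta)=1$. Hence $\E[S|\alg{C}]\,(\omega-Y)=1$, which is
\eqref{eq:condC}.
\end{proof}

\begin{proposition}\label{prop:equations}
Assertions \textup{(iii)} and \textup{(iv)} hold.
\end{proposition}

\begin{proof}
For $W=Y$ or $W=\delta$ put $S_W=F^*(z-X-FWF^*)^{-1}F$. Then $S_Y=S$, and
$S_\delta=\E[S|\alg{B}]$ by (i), so that $\varphi(S_\delta)=g$. The resolvent
identity gives $S_W=T+TWS_W=T+S_WWT$. Hence $1-TW$ is invertible, with
\begin{equation}\label{eq:TW}
  (1-TW)^{-1}=1+S_WW,\qquad (1-TW)^{-1}T=S_W .
\end{equation}
It follows that $\psi_{TY}(1)=\varphi(SY)=g\delta=\psi_T(\delta)$, which is
(iii). Since $1+g\delta=g\omega\ne0$, formulas \eqref{eq:TW} and
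\eqref{eq:condC} give
\[
  \teta_T(\delta)=\frac{g}{1+g\delta}=\frac1\omega,
  \qquad
  \teta_Y\Bigl(\frac1\omega\Bigr)
  =\frac{\varphi\bigl((\omega-Y)^{-1}Y\bigr)}{\varphi\bigl((\omega-Y)^{-1}\bigr)}
  =\frac{\varphi(SY)}{\varphi(S)}=\delta ,
\]
which is (iv).
\end{proof}

\begin{proposition}\label{prop:unique}
Assertion \textup{(v)} holds.
\end{proposition}

\begin{proof}
Formula (i) determines $\delta$ because $FF^*\neq0$. Let $d$ be a function that
satisfies (ii) and one of (iii), (iv). By the identity theorem it suffices to
show that $d(z)=\delta(z)$ for $z=iy$ with $y$ large. As $y\to\infty$ we have
$zT\to F^*F$ in norm. By (ii), the elements $T$, $dT$ and $\delta T$ therefore
tend to $0$ in norm.

If $d$ satisfies (iii), then
\[
  0=z\bigl(\psi_T(d)-\psi_T(\delta)\bigr)
   =(d-\delta)\,\varphi\bigl((1-dT)^{-1}\,zT\,(1-\delta T)^{-1}\bigr).
\]
The last factor tends to $\varphi(F^*F)>0$, so $d=\delta$ for large $y$.

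Suppose that $d$ satisfies (iv). Whenever $\norm{sa}\le1/3$ we have
$\norm{(1-sa)^{-1}-1}\le1/2$, so $\teta_a$ is analytic near $s$ and
$\abs{\teta_a(s)}\le3\norm{a}$ by \eqref{eq:transforms}. Put
$r=1/(3\norm{T})$, and take $y$ so large that $\abs{d}$, $\abs{\delta}$ and
$3\norm{Y}$ are less than $r$. Applying the estimate first to $T$ and then to
$Y$, we see that $\teta_Y\circ\teta_T$ is analytic near the disk
$\abs{s}\le r$ and bounded on it by $3\norm{Y}<r$. By Rouch\'e's theorem,
$s-\teta_Y(\teta_T(s))$ has exactly one zero in this disk. Both $d$ and
$\delta$ are such zeros.
\end{proof}

\section{The distribution and its relation to Boolean cumulants}
\label{sec:consequences}

\subsection{Cauchy transforms}
Let $\mu$ be the distribution of $X$. For $F=f(X)$, taking the trace in
Theorem~\ref{thm:main}(i) gives the formula on which the computations of
\cite{LS} are based:
\[
  G_{X+f(X)Yf^*(X)}(z)=\int_{\IR}\frac{d\mu(x)}{z-x-\delta(z)\abs{f(x)}^2}.
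\]
For $F=1$, Proposition~\ref{prop:condexp} gives Biane's formula
\eqref{eq:biane} for both summands at once, with $\omega_1=z-\delta$ and
$\omega_2=\omega$. The definition of $\omega$ becomes the familiar relation
$\omega_1+\omega_2=z+1/G_{X+Y}$.

\subsection{The expansion of the subordination function}
The Boolean cumulants $\beta_n$ are defined by requiring that
$\varphi(a_1\cdots a_n)$ be the sum, over all partitions of $\{1,\dots,n\}$
into intervals, of the products of the cumulants of the blocks. Let $Q$ be the
orthogonal projection of $L^2$ onto $(\IC1)^\perp$. Inserting $I=Q+(I-Q)$
between consecutive factors of $\langle a_1\cdots a_n1,1\rangle$ gives the well
known formula
\begin{equation}\label{eq:boolean}
  \beta_n(a_1,\dots,a_n)=\langle a_1Qa_2Q\cdots Qa_n1,1\rangle .
\end{equation}
With it we recover the series by which $\delta$ is defined in \cite{LS}.

\begin{corollary}
If $z\in\IC^+$ and $\norm{T}\,\norm{Y}<1$, then
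\[
  \delta(z)=\sum_{n=0}^\infty\beta_{2n+1}(Y,T,Y,\dots,T,Y).
\]
\end{corollary}

\begin{proof}
Let $u=S(Y-\delta)$. By \eqref{eq:key}, $u=P(S)/g$. Hence $Qu=u$ and
\[
  \varphi(Yu)=\langle S,P(Y)\rangle/g=\delta-\varphi(Y),
\]
that is, $\delta=\langle Y(1+u),1\rangle$. From $S=T+TYS$ we get
$u=T\bigl(Y(1+u)-\delta\bigr)=QTQY(1+u)$. Therefore
$1+u=\sum_{n\ge0}(QTQY)^n1$ in $L^2$, and \eqref{eq:boolean} completes the
proof.
\end{proof}

\end{document}
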